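\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\p{\partial}
\def\cR{\mathcal{R}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the gap theorem]{A short proof of the gap theorem on K\"ahler manifolds with nonnegative orthogonal bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gap theorem of Ni and Niu for closed nonnegative $(1,1)$-forms on complete K\"ahler manifolds whose orthogonal bisectional and Ricci curvatures are nonnegative. The form is smoothed by the resolvent of the Hodge Laplacian. Positivity then comes from minimizing an energy, and the splitting from one integration by parts. No heat flow of forms and no tensor maximum principle is needed. The Liouville theorem for plurisubharmonic functions follows from the same lemmas.
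\end{abstract}

\maketitle

\section{Introduction}

The main result of Ni and Niu \cite{NN} is the following.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a complete K\"ahler manifold whose orthogonal bisectional curvature and Ricci curvature are nonnegative. If a smooth $d$-closed $(1,1)$-form $\rho\ge0$ satisfies
\begin{equation}\label{eq:decay}
\int_0^r\frac{s}{V_o(s)}\int_{B_o(s)}\|\rho\|\,d\mu\,ds=o(\log r)
\end{equation}
for some $o\in M$, then $\rho\equiv0$.
\end{theorem}

Here $M$ is connected, $n$ is its complex dimension, and $V_o(s)$ is the volume of the ball $B_o(s)$. The first curvature condition, abbreviated (NOB), means that $R(X,\bar X,Y,\bar Y)\ge0$ whenever $X$ and $Y$ are orthogonal $(1,0)$-vectors. The case of the Ricci form gives a flatness criterion.

\begin{corollary}\label{cor:flat}
Let $M$ be as in Theorem \ref{thm:main}. If the average of the scalar curvature over $B_o(r)$ is $o(r^{-2})$, then $M$ is flat.
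\end{corollary}

Gap theorems of this kind go back to Mok, Siu and Yau \cite{MSY}, who assumed maximal volume growth and pointwise curvature decay. For nonnegative bisectional curvature, Ni and Tam \cite{NT1} proved the corollary under an extra growth condition, which Ni \cite{Ni-gap} removed. Ni's proof, and the later one in \cite[Section 5]{NT2}, depend on a Li--Yau--Hamilton inequality derived under nonnegative bisectional curvature.

Under (NOB), Ni and Niu proceed in two steps. They write $\rho=\sqrt{-1}\p\bar\p u$ by the main theorem of \cite{NT2}, which rests on the solution of the Poisson equation and on the construction of a closed solution of the Hodge heat equation. They then apply the following Liouville theorem to $u$.

\begin{theorem}\label{thm:liouville}
Let $M$ be as in Theorem \ref{thm:main}, and put $r(x)=d(o,x)$. A continuous plurisubharmonic function $u$ with $\limsup_{x\to\infty}u(x)/\log r(x)\le0$ is constant.
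\end{theorem}

This Liouville property is due to \cite{NT1} for nonnegative bisectional curvature, and to Liu \cite{Liu} for nonnegative holomorphic sectional curvature. Its proof in \cite{NN} uses the noncompact tensor maximum principle of \cite{NT1}, lower barriers for sums of eigenvalues, and Bony's strong maximum principle on the frame bundle.

The purpose of this paper is to prove Theorem \ref{thm:main} without these tools. With $\Delta$ the nonpositive Hodge Laplacian, we use the forms
$$
\eta_\lambda=\rho+dd^c(\lambda-\Delta)^{-1}\operatorname{tr}\rho,\qquad\lambda>0,
$$
which are closed by definition. There are three observations.
\begin{enumerate}
\item Under (NOB), taking the positive part of a $(1,1)$-form does not increase its Hodge energy. This leads to $\eta_\lambda\ge0$.
\item A nonnegative form is bounded by its trace. Hence a scalar estimate shows that $\eta_\lambda\to0$ as $\lambda\to0$, and so $\eta_1=dd^cv$ for an explicit function $v\le o(\log r)$.
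\item The local Dirichlet energy of the endomorphism $\log(\eta_1+\epsilon I)$ is $O(|\log\epsilon|)$. Dividing this endomorphism by $\log\epsilon$ shows that the projection onto $\ker\eta_1$ is parallel.
\end{enumerate}
The $L^2$ estimate for $\bar\p$ on a de Rham factor then finishes the proof. No result of \cite{NN,NT1,NT2,Ni,Ni-gap} is assumed.

Several ideas are borrowed. The plan of smoothing, splitting, and excluding the strictly plurisubharmonic factor is that of Ni and Tam \cite{NT1}, and the exclusion, which we reprove, is due to Ni \cite[Proposition 4.1]{Ni}. The use of identity \eqref{eq:kahler} with cut-off functions of bounded complex Hessian comes from \cite{NT2}; our cut-off functions are modeled on the distance-like functions in \cite[Chapter I]{SY}. Observation (1) is an instance of the Beurling--Deny criterion, in Ouhabaz's form for convex sets \cite{Ou}, and the accompanying norm bound goes back to \cite{HSU}. Observation (3) is a matrix version of Moser's estimate for the logarithm of a supersolution \cite{Mo}. See \cite{SW} for a related approach to constant rank theorems, and \cite{Yin} for a recent construction of plurisubharmonic functions from a nonlinear resolvent equation.

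\section{Proof of the gap theorem}

From now on $M$ satisfies the curvature assumptions of Theorem \ref{thm:main}. We take $M$ noncompact. Indeed, on a compact manifold the averages in \eqref{eq:decay} are eventually constant, hence zero, and plurisubharmonic functions are constant.

Put $d^c=\sqrt{-1}(\bar\p-\p)$ and $\Delta=-(dd^*+d^*d)$. We identify real $(1,1)$-forms with Hermitian endomorphisms of $T^{1,0}M$, so that the K\"ahler form is $I$, the contraction $\Lambda$ is the trace, and $\langle\psi,\psi'\rangle=\operatorname{tr}(\psi\psi')$. On functions, $\Lambda dd^c=\Delta$. Call a function $v$ \emph{sublogarithmic} if $v-\epsilon\log(1+r)$ is bounded above for every $\epsilon>0$. Besides local elliptic theory and the de Rham decomposition, we use the following standard facts.

\smallskip
(a) In the Weitzenb\"ock formula $-\Delta=\nabla^*\nabla+\cR$, the term $\cR$ is zero on functions and is the Ricci tensor on $1$-forms. If real $(1,1)$-forms $\psi,\psi'$ are diagonal in the same unitary frame, with eigenvalues $a_i,b_i$, then
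\begin{equation}\label{eq:weitz}
\langle\cR\psi,\psi'\rangle=\sum_{i\ne j}R_{i\bar ij\bar j}(a_i-a_j)(b_i-b_j).
\end{equation}
Thus $\cR\ge0$ in all three cases. The K\"ahler identity $d^*=\Lambda d^c-d^c\Lambda$ gives
\begin{equation}\label{eq:kahler}
\Delta=dd^c\Lambda+\Lambda dd^c-d\Lambda d^c+d^c\Lambda d.
\end{equation}

(b) By completeness, $\Delta$ is essentially self-adjoint on compactly supported smooth forms \cite{Ch}. Hence, for $\lambda>0$ and $\phi\in L^2$, the equation $(\lambda-\Delta)\psi=\phi$ has exactly one distributional solution $\psi=G_\lambda\phi$ in $L^2$. The operators $d$, $d^c$ and their adjoints commute with $\Delta$ and map its domain into $L^2$. By uniqueness they commute with $G_\lambda$ on compactly supported smooth forms.

(c) Since $\operatorname{Ric}\ge0$, the scalar heat kernel satisfies
\begin{equation}\label{eq:LY}
H(x,y,t)+\sqrt t\,|\nabla_xH(x,y,t)|\le\frac{C}{V_x(\sqrt t)}\,e^{-d(x,y)^2/5t};
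\end{equation}
see \cite[Corollary 3.1]{LY} and \cite[Theorem 1]{Ko}. The Bishop--Gromov comparison gives
\begin{equation}\label{eq:vol}
V_o(sR)\le C(s+s^{2n})V_o(R)\qquad(s,R>0).
\end{equation}
For small $s$ this is the Calabi--Yau estimate: take $x$ with $r(x)=R$ and apply the comparison to the annulus $B_x(R+sR)\setminus B_x(R-sR)\supset B_o(sR)$.

(d) On functions,
$$
G_\lambda f(x)=\int_0^\infty e^{-\lambda t}\int_MH(x,y,t)f(y)\,d\mu(y)\,dt,
$$
and we use this formula for every measurable $f\ge0$. If $f$ is locally bounded and $G_\lambda f$ is finite at one point, then Harnack's convergence theorem, applied to $G_\lambda(f1_{B_o(j)})$, shows that $G_\lambda f$ is continuous and solves $(\lambda-\Delta)G_\lambda f=f$.

(e) Let $N$ be a complete K\"ahler manifold with $\operatorname{Ric}\ge0$, and let $\varphi$ be plurisubharmonic on $N$, possibly singular. Let $\beta$ be a smooth $\bar\p$-closed $(0,1)$-form with compact support, near which $\varphi$ is $C^2$ and strictly plurisubharmonic. Then $\beta=\bar\p b$ for a function $b$ with $\int_N|b|^2e^{-\varphi}<\infty$. This is the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{De} for the bundle $K_N^{-1}$.

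\smallskip
We begin with the positivity of the resolvent.

\begin{lemma}\label{lm:pos}
Let $\phi\in L^2$ be a real $1$-form or a real $(1,1)$-form. Then $|G_\lambda\phi|\le G_\lambda|\phi|$. If $\phi$ is a nonnegative $(1,1)$-form, so is $G_\lambda\phi$.
\end{lemma}

\begin{proof}
Since $\cR\ge0$, the sections for which
$$
E(\psi)=\int_M|\nabla\psi|^2+\langle\cR\psi,\psi\rangle+\lambda|\psi-\phi|^2
$$
is finite form a Hilbert space, on which $E$ has a unique minimizer. The minimizer lies in $L^2$ and solves $(\lambda-\Delta)\psi=\lambda\phi$, so it is $\lambda G_\lambda\phi$.

Suppose that $\phi\ge0$. Let $\pi$ be the fiberwise nearest point projection onto the convex cone of nonnegative forms; it replaces each eigenvalue by its positive part. The map $\pi$ is $1$-Lipschitz, commutes with parallel translation, and fixes $\phi$. So it does not increase the first or the third term of $E$. By \eqref{eq:weitz} and (NOB), it does not increase the second. Hence $\pi$ fixes the minimizer, that is, $G_\lambda\phi\ge0$.

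For the norm bound, apply the same argument to pairs $(a,\psi)$ of a function and a form, with the datum $(|\phi|,\phi)$ and the cone $\{|\psi|\le a\}$. The projection onto this cone multiplies $\psi$ by a number in $[0,1]$, so again it does not increase $\langle\cR\psi,\psi\rangle$.
\end{proof}

Fix a nonzero function $\xi\ge0$ in $C_c^\infty(M)$, and put $\zeta=G_1\xi>0$. Set $\chi_j=\kappa(j\zeta)$, where $\kappa$ is smooth and nondecreasing, $\kappa=0$ on $(-\infty,1]$, and $\kappa=1$ on $[2,\infty)$.

\begin{lemma}\label{lm:cut}
For each continuous $a\ge0$ with compact support there is $C$ such that $G_1a\le C\zeta$. The functions $\chi_j$ have compact support, and $|d\chi_j|+|dd^c\chi_j|$ is bounded independently of $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:LY}, the symmetry of $H$ and dominated convergence in $t$, both $G_1a$ and $\zeta$ tend to zero at infinity. In particular $\chi_j$ has compact support. Choose $C$ with $G_1a\le C\zeta$ on the support of $a$. Elsewhere $(\Delta-1)(G_1a-C\zeta)\ge0$, so $G_1a-C\zeta$ has no positive maximum. This proves the first claim. Now (b) and Lemma \ref{lm:pos} give
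$$
|d\zeta|+|dd^c\zeta|\le G_1(|d\xi|+|dd^c\xi|)\le C\zeta.
$$
The last claim follows by the chain rule, since $j\zeta\le2$ on the support of $d\chi_j$.
\end{proof}

\begin{proposition}\label{prop:eta}
Let $\rho\ge0$ be a smooth closed $(1,1)$-form and let $f=\Lambda\rho$. Suppose that $h_\lambda=G_\lambda f$ is finite at $o$. Then the smooth form $\eta_\lambda=\rho+dd^ch_\lambda$ satisfies
$$
\Lambda\eta_\lambda=\lambda h_\lambda,\qquad(\lambda-\Delta)\eta_\lambda=\lambda\rho,\qquad\eta_\lambda\ge0.
$$
\end{proposition}

\begin{proof}
By (d), $h_\lambda$ is smooth and $(\lambda-\Delta)h_\lambda=f$. Since $d\rho=d^c\rho=0$, \eqref{eq:kahler} gives $\Delta\rho=dd^cf$. The two identities follow.

Next apply \eqref{eq:kahler} to $\chi_j\rho$, and then apply $G_\lambda$. By (b),
\begin{align*}
\lambda G_\lambda(\chi_j\rho)={}&\chi_j\rho+dd^cG_\lambda(\chi_jf)\\
&+G_\lambda\Lambda(dd^c\chi_j\wedge\rho)-dG_\lambda\Lambda(d^c\chi_j\wedge\rho)+d^cG_\lambda\Lambda(d\chi_j\wedge\rho).
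\end{align*}
By Lemmas \ref{lm:pos} and \ref{lm:cut}, each of the three forms $G_\lambda\Lambda(\cdots)$ has norm at most $CG_\lambda(f1_{\{\zeta\le2/j\}})$. This bound is dominated by $Ch_\lambda$ and decreases to zero. Also $G_\lambda(\chi_jf)$ increases to $h_\lambda$. So the right side tends to $\eta_\lambda$ in the sense of distributions. The left side is nonnegative by Lemma \ref{lm:pos}.
\end{proof}

The next lemma takes the place of the strong maximum principle.

\begin{lemma}\label{lm:split}
Let $\eta\ge0$ be a $C^2$ form of type $(1,1)$ with $\Delta\eta\le\eta$. Then the orthogonal projection $\Pi$ onto $\ker\eta$ agrees almost everywhere with a parallel projection.
\end{lemma}

\begin{proof}
Let $A=\eta+\epsilon I$ with $0<\epsilon<\frac12$. At a given point, diagonalize $A$, with eigenvalues $a_i$, and let $e$ run over a real orthonormal basis. Then
$$
\Delta\log\det A=\langle\Delta\eta,A^{-1}\rangle+\langle\cR\eta,A^{-1}\rangle-\sum_{e,i,j}\frac{|(\nabla_eA)_{i\bar j}|^2}{a_ia_j}.
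$$
The first term is at most $\langle\eta,A^{-1}\rangle\le n$. The second is nonpositive by \eqref{eq:weitz} and (NOB), because $(a_i-a_j)(a_i^{-1}-a_j^{-1})\le0$. The derivative of the matrix logarithm multiplies the $(i,j)$ entry by $(\log a_i-\log a_j)/(a_i-a_j)$, read as $1/a_i$ if $a_i=a_j$. This factor is at most $(a_ia_j)^{-1/2}$, since the logarithmic mean dominates the geometric mean. Therefore
$$
|\nabla\log A|^2\le n-\Delta\log\det A.
$$
On a compact set, $|\log A|\le C|\log\epsilon|$. So for each $\theta\ge0$ in $C_c^\infty(M)$,
$$
\int_M\theta\left|\nabla\frac{\log A}{\log\epsilon}\right|^2\le\frac1{|\log\epsilon|^2}\int_M\big(n\theta-(\Delta\theta)\log\det A\big)\le\frac{C}{|\log\epsilon|}.
$$
As $\epsilon\to0$, the endomorphisms $\log A/\log\epsilon$ stay locally bounded and converge pointwise to $\Pi$. Hence $\nabla\Pi=0$ in the sense of distributions, which proves the lemma.
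\end{proof}

\begin{proposition}\label{prop:vanish}
Let $v\in C^4(M)$ be sublogarithmic. If $\eta=dd^cv$ satisfies $\eta\ge0$ and $\Delta\eta\le\eta$, then $\eta\equiv0$.
\end{proposition}

\begin{proof}
Suppose not. Choose a point where $\eta\ne0$ and where $\Pi$ equals the parallel projection of Lemma \ref{lm:split}, and lift it to a point $p$ of the universal cover. By de Rham's theorem, that projection splits the cover as a K\"ahler product. Let $N$ be the factor through $p$ which is orthogonal to $\ker\eta$ at $p$. It is complete, of dimension $m\ge1$, and has $\operatorname{Ric}\ge0$. The pull-back of $v$ to $N$ is plurisubharmonic, and strictly so near $p$. It is sublogarithmic because the map $N\to M$ does not increase distances.

Take holomorphic coordinates $z$ centered at $p$, on an open subset of $N$ where $dd^cv>0$. Let $\chi$ be a cut-off function supported in this set and equal to $1$ near $p$. For a large constant $\ell$, the weight
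$$
\varphi=\ell v+(m+1)\chi\log|z|^2
$$
and the form $\beta=\bar\p(\chi z_1)$ satisfy the hypotheses of (e). The resulting function $b$ is holomorphic near $p$. It vanishes at $p$ to order at least two, since $|b|^2|z|^{-2m-2}$ is integrable there. Thus $F=\chi z_1-b$ is a nonconstant holomorphic function on $N$, and $\int_N|F|^2e^{-\ell v}<\infty$.

On the other hand, $e^{\ell v}\le CR$ on $B_p(2R)$ for $R\ge1$. Caccioppoli's inequality for the harmonic function $F$ gives
$$
\int_{B_p(R)}|dF|^2\le\frac4{R^2}\int_{B_p(2R)}|F|^2\le\frac CR.
$$
Letting $R\to\infty$ shows that $F$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\eta_1$ has a sublogarithmic potential. Let $k(s)$ be the average of $f=\Lambda\rho\le\sqrt n\|\rho\|$ over $B_o(s)$. By \eqref{eq:decay}, $K(R)=\int_0^Rsk(s)\,ds=o(\log R)$. Put
$$
w(x,t)=\int_MH(x,y,t)f(y)\,d\mu(y),\qquad q(t)=\frac1{V_o(\sqrt t)}\int_Me^{-r^2/6t}f\,d\mu.
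$$
Writing $e^{-r^2/6t}=\int_{r/\sqrt t}^\infty\frac s3e^{-s^2/6}\,ds$ and using \eqref{eq:vol}, we find
$$
q(t)\le C\int_0^\infty(s^2+s^{2n+1})e^{-s^2/6}k(s\sqrt t)\,ds.
$$
Since $\int_0^Tk(s\sqrt t)\,dt=2s^{-2}K(s\sqrt T)$, it follows that
\begin{equation}\label{eq:Q}
Q(T):=\int_0^Tq\,dt\le C\int_0^\infty(1+s^{2n-1})e^{-s^2/6}K(s\sqrt T)\,ds=o(\log T).
\end{equation}
If $r(x)\le\sqrt t$, the right side of \eqref{eq:LY} is at most $CV_o(\sqrt t)^{-1}e^{-r(y)^2/6t}$. Hence
\begin{equation}\label{eq:w}
w(o,t)\le Cq(t),\qquad|w(x,t)-w(o,t)|\le C\,\frac{r(x)}{\sqrt t}\,q(t)\quad\text{if }r(x)\le\sqrt t.
\end{equation}

The first inequality gives
$$
h_\lambda(o)\le C\lambda\int_0^\infty e^{-\lambda t}Q(t)\,dt\le C\log(2+\lambda^{-1}),
$$
so Proposition \ref{prop:eta} applies for every $\lambda>0$. The second, after an integration by parts, gives
\begin{equation}\label{eq:tail}
\int_{R^2}^\infty\sup_{x\in B_o(R)}|w(x,t)-w(o,t)|\,dt\le CR\int_{R^2}^\infty t^{-3/2}Q(t)\,dt=o(\log R).
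\end{equation}
Moreover $\int_0^{R^2}w\,dt\le e^{R^2}h_1$. Thus the integral $W(x)=\int_0^\infty|w(x,t)-w(o,t)|\,dt$ converges locally uniformly, and $W$ is locally bounded. Because $\eta_\lambda\ge0$,
$$
|\eta_\lambda|\le\Lambda\eta_\lambda=\lambda h_\lambda\le\lambda h_\lambda(o)+\lambda W\longrightarrow0
$$
locally uniformly as $\lambda\to0$. At the same time the functions
$$
v_\lambda(x)=\int_0^\infty(e^{-\lambda t}-e^{-t})\big(w(o,t)-w(x,t)\big)\,dt
$$
converge locally uniformly to $v=v_0$. For $\lambda>0$, $v_\lambda$ differs from $h_1-h_\lambda$ by a constant, so $dd^cv_\lambda=\eta_1-\eta_\lambda$. Therefore $dd^cv=\eta_1$, and $v$ is smooth by elliptic regularity. Splitting the integral at $t=R^2$, and using $w\ge0$ and \eqref{eq:Q}--\eqref{eq:tail}, we obtain
$$
\sup_{B_o(R)}v\le CQ(R^2)+o(\log R)=o(\log R).
$$
So $v$ is sublogarithmic. Since $\eta_1\ge0$ and $\eta_1-\Delta\eta_1=\rho\ge0$, Proposition \ref{prop:vanish} yields $\eta_1\equiv0$. Hence $\rho=\eta_1-\Delta\eta_1\equiv0$.
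\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
The Ricci form is closed and nonnegative and satisfies \eqref{eq:decay}, so it vanishes. In every unitary frame we then have $R_{1\bar11\bar1}=-\sum_{j>1}R_{1\bar1j\bar j}\le0$. The average of the holomorphic sectional curvature at a point is a multiple of the scalar curvature, which is zero. So the holomorphic sectional curvature vanishes, and $M$ is flat.
\end{proof}

\section{Proof of the Liouville theorem}

Theorem \ref{thm:liouville} was not used above. To recover it, we only need to know that the resolvent preserves plurisubharmonicity.

\begin{lemma}\label{lm:psh}
If $u\ge0$ is continuous, plurisubharmonic and sublogarithmic, then so is $G_1u$.
\end{lemma}

\begin{proof}
For each $\epsilon>0$ we have $u(y)\le\epsilon\log(1+r(x))+\epsilon d(x,y)+C_\epsilon$. Also $\int_MH\,d\mu(y)\le1$, and $\int_MH\,d(x,y)\,d\mu(y)\le C\sqrt t$ by \eqref{eq:LY} and volume comparison. Hence $G_1u$ is sublogarithmic, and it is continuous by (d).

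Let $D$ be the formal adjoint of $dd^c$ acting on functions. Given a compactly supported smooth $(1,1)$-form $\phi\ge0$, put $\psi=G_1\phi$. By (b) and Lemmas \ref{lm:pos} and \ref{lm:cut}, we have $\psi\ge0$, $D\psi=G_1D\phi$ and $|\psi|+|d^*\psi|+|D\psi|\le C\zeta$. Since $D$ is a double divergence,
$$
|D(\chi_j\psi)-\chi_jD\psi|\le C\big(|dd^c\chi_j||\psi|+|d\chi_j||d^*\psi|\big)\le C\zeta1_{\{\zeta\le2/j\}}.
$$
As $\int_Mu\zeta=\int_M\xi\,G_1u<\infty$, Fubini's theorem and dominated convergence give
$$
\int_M(G_1u)\,D\phi=\int_Mu\,D\psi=\lim_{j\to\infty}\int_Mu\,D(\chi_j\psi)\ge0.
$$
Thus $dd^cG_1u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Fix $x_0\in M$ and let $u_0=\max\{u-u(x_0),0\}$. The function $v=G_1^3u_0$ is $C^4$ by elliptic regularity. By Lemma \ref{lm:psh} it is sublogarithmic, and both $v$ and $v-\Delta v=G_1^2u_0$ are plurisubharmonic. Proposition \ref{prop:vanish} gives $dd^cv=0$. Then $u_0=(1-\Delta)^3v=v$ is harmonic. It is nonnegative and vanishes at $x_0$, so it vanishes identically. Thus $u\le u(x_0)$ for every $x_0$, and $u$ is constant.
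\end{proof}

\end{document}
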